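\documentclass[aps,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\sip}{\vec\sigma\cdot\vec p}

\begin{document}

\title{Ghost--Free Spin--Orbit Pseudopotentials\\ to All Orders in the Fine Structure Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct separable, norm--conserving pseudopotentials for a two--component plane wave basis that involve no expansion in the fine structure constant and are exactly Hermitian for any number of projectors. We give a necessary and sufficient condition for the removal of all ghost states, show that it can always be met, and remove the ghosts with one projector each. For every crystal potential that is spherical inside the core spheres we prove that the resulting bands reproduce the all--electron Dirac bands one by one. The explicit error bound falls exponentially with the number of reference energies and angular channels, down to a term set by the tails of the core orbitals.
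\end{abstract}

\maketitle

Plane wave calculations treat spin--orbit coupling through pseudopotentials that depend on the total angular momentum \cite{Kleinman,Bachelet}. Theurich and Hill \cite{TH} used such potentials in the Kleinman--Bylander (KB) form \cite{KB} and solved directly for two--component Bloch spinors. This approach has since been carried over to ultrasoft potentials \cite{DC05}, to the projector augmented wave (PAW) method \cite{DC10}, and to norm--conserving potentials with several projectors \cite{Vanderbilt,Hamann,Dojo}. Matching higher energy derivatives \cite{Shirley} and, most recently, allowing the potential to depend on energy \cite{Quinzi} widen the range over which the scattering is reproduced.

Three difficulties remain. First, the pseudo wave functions are given the Schr\"odinger kinetic energy, so that terms of order $\alpha^2$ are lost. With several projectors the norm--conserving operator is then not Hermitian, and an asymmetry of $10^{-4}$ to $10^{-5}$ is removed by hand \cite{Hamann,Dojo}. Small components have been retained in semi--local potentials with one reference state per channel \cite{Engel}. Second, the ghost state criterion of Gonze, Stumpf and Scheffler \cite{GSS} covers a single projector only. Beyond that case ghosts are found by scanning and avoided by trial \cite{Hamann,Quinzi}. Third, accuracy in the solid is established by testing. The rigorous results known to us are non--relativistic. They concern the existence of optimal semi--local potentials \cite{CM} and the lowest PAW eigenvalue of a one--dimensional model \cite{Dupuy}.

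In this paper we remove the first two difficulties, and the third for potentials that are spherical near each nucleus and arbitrary elsewhere. The main result, statement (D) below, bounds the difference between each pseudopotential band and the corresponding Dirac band. The bound contains no $\alpha^2$ term and does not depend on the crystal structure. To our knowledge it is the first bound of this kind. All results are analytic, and no numerical calculations are reported.

We use Hartree units with $c=1/\alpha$. The periodic potential $V$ is bounded, the nuclei having finite size. Inside disjoint spheres of radius $a$, which may vary from atom to atom, $V$ is smooth and spherical. Between the spheres it is arbitrary. Let $V_{loc}\ge V$ be smooth and spherical in each sphere and equal to $V$ beyond a radius $r_0<a$. We replace the Dirac operator by
\begin{equation}
\tilde H=\begin{pmatrix}V_{loc}&c\,\sip\\ c\,\sip&V_{loc}-2c^2\end{pmatrix}+W,\qquad
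W=\begin{pmatrix}W_L&cU^\dagger\\ cU&0\end{pmatrix},
\end{equation}
where $W$ is Hermitian, separable and confined to the spheres. All energies of interest lie above $E_b=\sup V_{loc}-2c^2$, the supremum being taken over the crystal or over the sphere under discussion. Because the lower right block of $W$ vanishes, the small component can be eliminated exactly. This leaves $H_2(E)\psi=E\psi$ for a two--component spinor, with
\begin{equation}\label{H2}
H_2(E)=(\sip+U)^\dagger\frac{1}{\mu_E}(\sip+U)+V_{loc}+W_L,\qquad \mu_E=2+\alpha^2(E-V_{loc})>0 .
\end{equation}
The all--electron problem is the case $V_{loc}=V$, $W=0$. A tilde marks pseudo quantities whenever the two are compared.

In the plane wave spinor basis, with $\vec q=\vec k+\vec G$, the local kinetic term has the matrix elements
\begin{equation}\label{pw}
(\mu_E^{-1})_{G-G'}\,\bigl[\vec q\cdot\vec q\,'+i\vec\sigma\cdot(\vec q\times\vec q\,')\bigr].
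\end{equation}
It contains the spin--orbit coupling outside the cores and costs one more pair of Fourier transforms. The projectors enter through spin--angular functions and Bessel transforms, as in Ref.~\cite{TH}.

We label the bands by the min--max principle of Ref.~\cite{DES}. The eigenvalues $e_n(E)$ of $H_2(E)$ at a given $\vec k$ are continuous and non--increasing in $E$, and the band energy $E_n$ is the root of $e_n(E)=E$. Hence the number ${\cal N}(E)$ of bands below $E$ is the index, i.e.\ the number of negative directions, of the form $q_E[\psi]=\bra\psi H_2(E)-E\ket\psi$. For $E<E'$ we have $1\le\mu_{E'}/\mu_E\le(E'-E_b)/(E-E_b)$. If $v$ is a lower bound of $V_{loc}+W_L$, it follows that
\begin{equation}
0\le e_n(E)-e_n(E')\le\frac{e_n(E')-v}{E-E_b}\,(E'-E).
\end{equation}
Since $E-E_b\approx2c^2$, each step of the iteration $E\to e_n(E)$ multiplies the error by at most about $\alpha^2(e_n-v)/2$.

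To construct $W$ consider one sphere and one channel $\kappa=\mp(j+\frac12)$ for $j=l\pm\frac12$, which has degeneracy $2|\kappa|$. The radial operator acts on real pairs $\phi=(P,Q)$, regular at the origin, as
\begin{equation}
h=\begin{pmatrix}V&c(-\partial_r+\kappa/r)\\ c(\partial_r+\kappa/r)&V-2c^2\end{pmatrix}.
\end{equation}
Scalar products run over $0<r<a$ and include both components. With $F=cQ$, integration by parts gives
\begin{equation}\label{green}
\ip{\phi_1}{h\phi_2}-\ip{h\phi_1}{\phi_2}=(F_1P_2-P_1F_2)(a).
\end{equation}
We call the eigenvalues $\lambda_n$ of $h$ under the condition $P(a)=0$ the {\it levels} of the sphere. Let $u_n$ be the normalized eigenfunctions, $\gamma_n$ their values of $F(a)$, and $w_n=\gamma_n^2$. If $E$ is not a level there is a unique solution $\phi_E$ of $h\phi=E\phi$ with $P(a)=1$, and $D(E)=F(a)$ plays the role of the logarithmic derivative. Equation (\ref{green}) gives $\ip{u_n}{\phi_E}=\gamma_n/(E-\lambda_n)$, and completeness then yields a pole expansion of the Wigner--Eisenbud type \cite{WE},
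\begin{equation}\label{poles}
\frac{D(E)-D(E')}{E'-E}=\ip{\phi_E}{\phi_{E'}}=\sum_n\frac{w_n}{(\lambda_n-E)(\lambda_n-E')} .
\end{equation}
The sum includes the negative energy levels. We write $n(E)$ for the index of the radial form $q_E$ on functions with $P(a)=0$. Each eigenvalue of this form decreases strictly with $E$ and can vanish only at a level. All of this holds for the pseudo atom as well. For the all--electron atom the levels are simple and $\gamma_n\ne0$, by uniqueness for the differential equation.

Now choose an energy window $I=[\bar E-\Delta,\bar E+\Delta]$, a ceiling $\Lambda=\bar E+x\Delta$ with $x>1$ and $\bar E-x\Delta>E_b$, and an energy $E_c>E_b$ below the window. The levels in $(E_b,E_c)$ are the core levels, and we put $n_c=n(E_c)$. The $n_v$ levels in $[E_c,\Lambda]$ are the valence levels. Let $C$ be a set of core levels that includes all those above $\bar E-x\Delta$. We use $M=N+n_v$ reference waves. The first $N\ge1$ belong to the Chebyshev energies $\varepsilon_i=\bar E+\Delta\cos[(2i-1)\pi/2N]$, which we may assume are not levels. They are the partial waves with the states of $C$ projected out, a device also used in PAW \cite{Blochl},
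\begin{equation}
\phi_i=\phi_{\varepsilon_i}-\sum_{n\in C}\ip{u_n}{\phi_{\varepsilon_i}}\,u_n .
\end{equation}
We assign to them the boundary values $(P_i,F_i)=(1,D^*(\varepsilon_i))$, where
\begin{equation}\label{Dstar}
D^*(E)=D(E)-\sum_{n\in C}w_n\Bigl(\frac1{E-\lambda_n}-\frac1{\bar E-\lambda_n}\Bigr).
\end{equation}
The other reference waves are the valence eigenfunctions $u_n$, with $\varepsilon_i=\lambda_n$ and $(P_i,F_i)=(0,\gamma_n)$. Expanding in the $u_n$ shows that the overlaps $S_{ij}=\ip{\phi_i}{\phi_j}$ satisfy
\begin{equation}\label{wronski}
(\varepsilon_j-\varepsilon_i)S_{ij}=F_iP_j-P_iF_j .
\end{equation}

The pseudo waves $\tilde\phi_i=(\tilde P_i,\tilde Q_i)$ are smooth, with linearly independent $\tilde P_i$. Near $r=a$ they solve $h\phi=\varepsilon_i\phi$ with the assigned boundary values. We impose Vanderbilt's generalized norm conservation \cite{Vanderbilt} on both components together,
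\begin{equation}\label{norm}
\int_0^a(\tilde P_i\tilde P_j+\tilde Q_i\tilde Q_j)\,dr=S_{ij}.
\end{equation}
Let $h_{loc}$ be $h$ with $V_{loc}$ in place of $V$. The functions $\chi_i=(\varepsilon_i-h_{loc})\tilde\phi_i$ vanish near $a$. By equations (\ref{green}), (\ref{wronski}) and (\ref{norm}) the matrix $B_{ij}=\ip{\tilde\phi_i}{\chi_j}$ obeys
\begin{equation}
B_{ij}-B_{ji}=(\varepsilon_j-\varepsilon_i)S_{ij}-(F_iP_j-P_iF_j)=0
\end{equation}
for every value of $\alpha$. Choose smooth functions $p_i$ that vanish near $a$, have no small component and satisfy $\ip{p_i}{\tilde\phi_j}=\delta_{ij}$. Then
\begin{equation}\label{W0}
W_0=\sum_i\bigl(\ket{\chi_i}\bra{p_i}+\ket{p_i}\bra{\chi_i}\bigr)-\sum_{i,j}\ket{p_i}B_{ij}\bra{p_j}
\end{equation}
is Hermitian, has a vanishing lower right block, and satisfies $W_0\tilde\phi_i=\chi_i$. We call any operator of finite rank with these three properties, built from smooth functions that vanish near $a$, {\it admissible}. If $c\tilde Q_i=\mu_{\varepsilon_i}^{-1}(\partial_r+\kappa/r)\tilde P_i$, the $\chi_i$ have no small component. For invertible $B$ we may then take $p=B^{-1}\chi$, and $W_0$ reduces to the form of Ref.~\cite{Vanderbilt}, or to the KB form if $M=1$.

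For admissible $W$ every valence level is a level of the pseudo atom. Therefore $\tilde q_\Lambda$, restricted to $P(a)=0$, has at least $n_v$ non--positive eigenvalues. We count each further one as a {\it ghost}. If there is none, the valence levels are the only pseudo levels in $(E_b,\Lambda]$, they are simple, and $\tilde n(E)=n(E)-n_c$ in $I$. Whether this can be arranged is decided by the $M\times M$ matrix
\begin{equation}\label{A}
A_{ij}=\Bigl(\frac{\varepsilon_i+\varepsilon_j}2-\Lambda\Bigr)S_{ij}
+(\varepsilon_i-\Lambda)(\varepsilon_j-\Lambda)\int_0^a\frac{\tilde Q_i\tilde Q_j}{2c^2+\Lambda-V_{loc}}\,dr ,
\end{equation}
which is an analog of the Pick matrix of interpolation theory.

{\it (A) A ghost--free admissible $W$ exists if and only if $A$ is positive definite on some $(N-1)$--dimensional subspace of the hyperplane $\sum_iy_iP_i=0$. If $W_0$ has $n_g$ ghosts, such a $W$ is then obtained by adding $n_g$ terms $\ket b\bra b$, and no smaller number suffices.}

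To see this, let $\phi=(P,Q)=\sum_iy_i\tilde\phi_i$ with $y$ in the hyperplane, so that $P(a)=0$. Let $\varrho$ be the small component of $(h_{loc}+W-\Lambda)\phi=\sum_iy_i(\varepsilon_i-\Lambda)\tilde\phi_i$. Completing the square in $Q$ gives
\begin{equation}\label{square}
\tilde q_\Lambda[P]=\bra\phi h_{loc}+W-\Lambda\ket\phi+\int_0^a\frac{\varrho^2\,dr}{2c^2+\Lambda-V_{loc}}=y^TAy
\end{equation}
for every admissible $W$. A ghost--free form is positive definite on a subspace of codimension $n_v$. That subspace meets the $(M-1)$--dimensional space ${\cal P}_0$ of these $P$ in at least $N-1$ dimensions, which proves necessity.

Conversely let $\tilde q_\Lambda$ be positive definite on ${\cal Y}\subset{\cal P}_0$ of dimension $N-1$. Let ${\cal Z}$, of dimension $n_v$, be the orthogonal complement of ${\cal Y}$ in ${\cal P}_0$. Take an orthonormal basis $b_1,b_2,\dots$ of the large components orthogonal to all $\tilde P_i$. Since the codimension is finite, the $b_k$ can be chosen smooth and compactly supported in $(0,a)$. The operator $W_0+\nu\sum_{k\le\nu}\ket{b_k}\bra{b_k}$ is admissible. The added term is a level shift of the kind used in model potentials \cite{BH}, placed so that it does not affect the reference waves.

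For large $\nu$ the shifted form is positive on all nonzero $P\perp{\cal Z}$ with $P(a)=0$. Otherwise there would be a sequence of normalized $P_\nu\perp{\cal Z}$ with
\begin{equation}
\tilde q_\Lambda[P_\nu]+\nu\sum_{k\le\nu}\ip{b_k}{P_\nu}^2\le0 ,
\end{equation}
where $\tilde q_\Lambda$ refers to $W_0$. Their kinetic energies are bounded, so a subsequence converges in $L^2$ and weakly in $H^1$. The limit is normalized, vanishes at $a$, is orthogonal to ${\cal Z}$ and to every $b_k$, and has $\tilde q_\Lambda\le0$. It thus lies in ${\cal Y}$, which is a contradiction. Hence the shifted form has no ghost.

It remains to reduce the rank. Write the shift as $LL^\dagger$, and let $J$ be the operator of $\tilde q_\Lambda$ minus a small positive constant. Then $J$ and $J+LL^\dagger$ are invertible, with indices $n_v+n_g$ and $n_v$. Taking the two Schur complements of $\bigl(\begin{smallmatrix}J&L\\ L^\dagger&-1\end{smallmatrix}\bigr)$ gives the inertia relation \cite{Haynsworth}
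\begin{equation}
{\rm ind}(J+LL^\dagger)={\rm ind}\,J-{\rm ind}(1+L^\dagger J^{-1}L).
\end{equation}
The last matrix therefore has $n_g$ negative eigenvalues. Restricting $L$ to their eigenspace and applying the relation again gives a ghost--free potential with $n_g$ added terms. One term removes at most one ghost, and (A) follows.

The second term of $A$ is positive semi--definite, while the first involves all--electron data only. Whenever the first term passes the test by itself, every set of pseudo waves passes, including those optimized for softness. In general we have the following.

{\it (B) If $C$ contains all core levels, pseudo waves that satisfy the condition in (A) exist for every $N$ and every $\alpha$.}

Let $Y$ consist of those $y$ in the hyperplane for which $\phi=\sum_iy_i\phi_i$ is orthogonal to the valence eigenfunctions. Its dimension is at least $N-1$. The coefficients $d_n=\ip{u_n}{\phi}$ vanish for $\lambda_n$ in $(E_b,\Lambda]$. For the other levels $d_n=\gamma_n\sum_{i\le N}y_i/(\varepsilon_i-\lambda_n)$, which for $y\ne0$ has only finitely many zeros. Since $\sum_{i\le N}y_i=0$, replacing $y_i$ by $\varepsilon_iy_i$ multiplies these $d_n$ by $\lambda_n$. The first term of $y^TAy$ is therefore $\sum_n(\lambda_n-\Lambda)d_n^2$. Only the negative energy levels contribute with the wrong sign.

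Split $S=S^++S^-$, where $S^-$ collects the levels $\lambda_n\le E_b$. The matrix $S^+$ is positive definite, because the functions $1/(\varepsilon_i-\lambda)$ are independent on the infinitely many levels above $\Lambda$. Pick an interior interval on which $V_{loc}$ is within $\tau$ of its maximum. Cut off the prescribed boundary solutions smoothly within a layer at $r=a$ that avoids this interval, and is so thin that their overlap matrix $S^0$ leaves $S^+-S^0$ positive definite. On the interval add smooth large components with overlap matrix $S^+-S^0$ and smooth small components with overlap matrix $S^-$. Then equation (\ref{norm}) holds and the $\tilde P_i$ are independent. The second term of $y^TAy$ is at least
\begin{equation}
\sum_{\lambda_n\le E_b}\frac{(\Lambda-\lambda_n)^2d_n^2}{\Lambda-E_b+\tau}\ \ge\ \frac{\Lambda-E_b}{\Lambda-E_b+\tau}\sum_{\lambda_n\le E_b}(\Lambda-\lambda_n)d_n^2 .
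\end{equation}
Hence $y^TAy\ge\sum_{\lambda_n>\Lambda}(\lambda_n-\Lambda)d_n^2-O(\tau)|y|^2$, which is positive on $Y$ for small $\tau$. This proves (B). These particular waves serve only to establish existence and are not soft.

We now compare with the all--electron crystal. In each channel define the non--decreasing phases
\begin{equation}
\theta=\pi(n-n_c)+{\rm arccot}\,D,\qquad \tilde\theta=\pi\tilde n+{\rm arccot}\,\tilde D ,
\end{equation}
with arccot in $(0,\pi)$. Let $N_c=\sum2|\kappa|n_c$ be the number of core states per cell. The horizontal distance between these two curves controls the bands in every environment.

{\it (C) Suppose that in all channels of all spheres
\begin{equation}\label{phase}
\theta(E)\le\tilde\theta(E+\delta),\qquad\tilde\theta(E)\le\theta(E+\delta)
\end{equation}
whenever $E$ and $E+\delta$ lie in $I$ and are not levels. Then for all $\vec k$ and $n$
\begin{equation}\label{bands}
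|\tilde E_n(\vec k)-E_{n+N_c}(\vec k)|\le\delta ,
\end{equation}
provided one of the two energies lies within less than $\Delta-\delta$ of $\bar E$.}

The proof adapts Friedlander's counting argument \cite{Friedlander}. If $E$ is not a level, any Bloch spinor $\psi\in H^1$ splits uniquely into two parts that are orthogonal with respect to $q_E$. The first vanishes outside the spheres and on their surfaces. The second equals $\psi$ outside and solves the wave equation inside. In channel $(\kappa,m)$ the second part is the large component of $\beta_{\kappa m}\phi_E$, where $\beta_{\kappa m}$ is the radial amplitude of $\psi$ at $a$. Integration by parts shows that it contributes $D(E)|\beta_{\kappa m}|^2$ to $q_E$. Consequently
\begin{equation}\label{count}
{\cal N}(E)=\sum2|\kappa|\,n(E)+{\rm ind}\,\Gamma_E,\qquad
\Gamma_E[\psi]=q_E^{out}[\psi]+\sum D(E)\,|\beta_{\kappa m}|^2 .
\end{equation}
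The form $\Gamma_E$ is defined on the restrictions of Bloch spinors to the region between the spheres. This space and the interstitial form $q^{out}_E$ are the same for both problems, and $q_E^{out}$ decreases with $E$.

By the first inequality (\ref{phase}) each channel is of one of two types. Either $\tilde n(E+\delta)=n(E)-n_c$ and $\tilde D(E+\delta)\le D(E)$, or $\tilde n(E+\delta)\ge n(E)-n_c+1$. On the spinors with $\beta_{\kappa m}=0$ in all channels of the second type we have $\tilde\Gamma_{E+\delta}\le\Gamma_E$. These constraints lower the index by at most $2|\kappa|$ per channel, and the first sum in equation (\ref{count}) makes up for that loss. The second inequality is treated in the same way, so that
\begin{equation}\label{counts}
{\cal N}(E)-N_c\le\tilde{\cal N}(E+\delta),\qquad\tilde{\cal N}(E)\le{\cal N}(E+\delta)-N_c .
\end{equation}
Letting the argument of either counting function approach a band energy from above and from below gives equation (\ref{bands}).

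Statement (C) applies to any potential of the form (\ref{H2}). For the potentials constructed here $\delta$ can be given in advance. Let $T_N$ be the Chebyshev polynomial and put
\begin{equation}\label{deltaN}
\delta_N=\frac{2\Delta\,(x+1)^4}{(x-1)^3\,T_N(x)^2},\qquad
\eta=\frac{1}{\min_I|D'|}\sum_{n\in C}\frac{w_n}{(\bar E-\Delta-\lambda_n)^2}.
\end{equation}
Choose $\zeta$ such that $|E-V|$ and $|E-V_{loc}|$ are at most $\zeta/r$ for $r\le a$ and $E$ in $I$. It is of the order of the nuclear charge, however small the nucleus. Put $\xi=2a\zeta+\alpha^2\zeta^2$.

{\it (D) Let $\kappa_0^2\ge4\xi$. Give each channel with $|\kappa|<\kappa_0$ a ghost--free admissible $W$, and the other channels none. Then equations (\ref{bands}) and (\ref{counts}) hold with
\begin{equation}\label{main}
\delta=\max\Bigl\{\delta_N+\eta\Delta,\ \frac{4\zeta}{a}\Bigl(\frac{r_0}{a}\Bigr)^{\kappa_0}\Bigr\},
\end{equation}
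the maximum being taken over the spheres and over the channels with projectors.}

Consider first a channel with projectors. The valence poles of $D^*$ and $\tilde D$ have the same positions and weights, and cancel in the difference. All other poles satisfy $|\lambda-\bar E|\ge x\Delta$, and we mark sums over them by a prime. At the $N$ Chebyshev energies $\tilde D=D^*$ by construction, and $\tilde D'=-S_{ii}=D^{*\prime}$ by equation (\ref{poles}). In particular the sum $s=\sum'w_n/(\lambda_n-\varepsilon_1)^2$ has the same value for both atoms. With $\omega(E)=\prod_{i\le N}(E-\varepsilon_i)$, the remainder formula of Hermite interpolation gives
\begin{equation}\label{rem}
D^*(E)-\tilde D(E)={\sum}'\frac{w_n}{E-\lambda_n}\frac{\omega(E)^2}{\omega(\lambda_n)^2}
-{\sum}'\frac{\tilde w_n}{E-\tilde\lambda_n}\frac{\omega(E)^2}{\omega(\tilde\lambda_n)^2}.
\end{equation}
Remainders of this type are familiar from multipoint Pad\'e approximation \cite{GL}. For $E$ in $I$ and $z=|\lambda-\bar E|/\Delta\ge x$ we have
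\begin{equation}
\frac{(\lambda-\varepsilon_1)^2}{|E-\lambda|}\,\frac{\omega(E)^2}{\omega(\lambda)^2}
\le\frac{\Delta(z+1)^2}{(z-1)T_N(z)^2}\le\frac{\Delta(x+1)^2}{(x-1)T_N(x)^2},
\end{equation}
because $(z+1)/T_N(z)$ decreases for $z>1$. Each sum in equation (\ref{rem}) is thus at most $s$ times the last expression in magnitude. On the other hand, throughout $I$,
\begin{equation}
|D'(E)|\ge{\sum}'\frac{w_n}{(\lambda_n-E)^2}\ge s\Bigl(\frac{x-1}{x+1}\Bigr)^2 .
\end{equation}
Hence $|D^*-\tilde D|\le\delta_N\min_I|D'|$. Equation (\ref{Dstar}) gives $|D-D^*|\le\eta\Delta\min_I|D'|$, so that $|D-\tilde D|\le\delta\min_I|D'|$ in $I$. If a valence level lies between $E$ and $E+\delta$, both inequalities (\ref{phase}) follow from the jump in $n$ and $\tilde n$. If not, they follow from $D(E)-D(E+\delta)\ge\delta\min_I|D'|$.

Next let $k=|\kappa|\ge\kappa_0$. Consider the potentials $V_t=V+t(V_{loc}-V)$ with $0\le t\le1$, and put $f=E-V_t$ and $\mu=2+\alpha^2f>0$. The radial equations are $P'=-\kappa P/r+\mu F$ and $F'=\kappa F/r-fP$. The density $\rho=P^2+\alpha^2F^2$ obeys
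\begin{equation}\label{rho}
r\rho'/2=-\kappa(P^2-\alpha^2F^2)+2rPF .
\end{equation}
We show that $r\rho'\ge k\rho$. For $\kappa=-k$ the ratio $u=F/P$ starts from zero and satisfies $u'=-2ku/r-f-\mu u^2$. At $u=\zeta/k$ this derivative is negative, and at $u=-\zeta/k$ it is at least $(\zeta/r)(1-\xi/k^2)>0$. Thus $|u|\le\zeta/k$. Equation (\ref{rho}) then gives $r\rho'/2\ge(k-\xi/k)P^2\ge3kP^2/4$, while $\rho\le5P^2/4$.

For $\kappa=k$ the ratio $u=P/F$ starts from zero and satisfies $u'=-2ku/r+\mu+fu^2$, so it stays positive. On the rising line $u=4(2r+\alpha^2\zeta)/(7k)$ we have $u'\le(2+\alpha^2\zeta/r)(-\frac17+\frac4{49})<0$, so $u$ stays below that line. Inserting $2r\ge7ku/4-\alpha^2\zeta$ into equation (\ref{rho}) and using $\alpha\zeta\le k/2$ gives
\begin{equation}
r\rho'/2\ge F^2\bigl(\tfrac34ku^2+k\alpha^2-\tfrac12k\alpha u\bigr)\ge\tfrac12k\rho .
\end{equation}

In both cases $P$ has no node in $(0,a]$, so $n=\tilde n=n_c=0$ by Sturm's theorem, and $\rho/r^k$ is non--decreasing. The difference $V_{loc}-V$ lies below the non--increasing function that equals $2\zeta/r$ for $r<r_0$ and zero beyond. The mean of that function with weight $\rho$ is at most its mean with weight $r^k$, which is $(2\zeta/a)(1+1/k)(r_0/a)^k\le\delta$. By equation (\ref{green}) a variation of potential and energy changes $D$ by $\int(dV-dE)\rho\,dr$, with $P(a)=1$. Therefore $D$ does not increase along the path $(V_t,E+t\delta)$, and does not decrease along $(V_t,E)$. This gives $\tilde D(E+\delta)\le D(E)\le\tilde D(E)$, which implies (\ref{phase}) and completes the proof of (D).

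Every spin--orbit splitting between bands covered by equation (\ref{bands}) is thus reproduced to within $2\delta$. If the lowest all--electron valence band lies above $\bar E-\Delta+\delta$, equation (\ref{counts}) also shows that the pseudo crystal has no state between $E_b$ and the window. Table \ref{tab} lists the interpolation term $\delta_N$, which is the same for all elements and all $\alpha$. For scale, the splitting of the valence band top in GaAs is 0.35 eV \cite{TH}.

\begin{table}[h]
\begin{tabular}{c|cccc}
$\Lambda-\bar E$ & $N=2$ & $N=3$ & $N=4$ & $N=5$\\ \hline
2.5 Ha & $2.3\times10^{-1}$ & $2.4\times10^{-3}$ & $2.4\times10^{-5}$ & $2.5\times10^{-7}$\\
4.5 Ha & $2.1\times10^{-2}$ & $6.4\times10^{-5}$ & $2.0\times10^{-7}$ & $6.2\times10^{-10}$
\end{tabular}
\caption{The term $\delta_N$ in eV, evaluated from equation (\ref{deltaN}) and rounded up, for a window of width $2\Delta=1$ Ha.}\label{tab}
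\end{table}

The term $\eta\Delta$ is proportional to the squared amplitudes $w_n$ of the core orbitals at the sphere surface. It is absent in channels without core levels. It is also absent if the core levels lie below $\bar E-x\Delta$ and the test (A) is passed with $C$ empty. For a fixed sphere that test cannot be passed for arbitrarily large $N$ in a channel with a core level, for a reason that affects other methods too.

{\it (E) Let a channel have a core level, and let $[E_1,E_2]\subset I$ be an interval free of levels. Then $\sup_{[E_1,E_2]}|D-\tilde D|$ has a positive lower bound, common to all functions $\tilde D$ of the form (\ref{poles}) with non--negative weights and no pole in $(E_b,E_c)$.}

Suppose that a sequence of such functions converged uniformly to $D$ on the interval. Eventually they have no pole there, and by equation (\ref{poles}) the positive sums $\sum\tilde w_n/[(\tilde\lambda_n-E_1)(\tilde\lambda_n-E_2)]$ stay bounded. The same equation then bounds the sequence locally uniformly on the connected domain formed by the non--real energies, $(E_1,E_2)$ and $(E_b,E_c)$. By Vitali's theorem the limit is analytic on that domain. It equals $D$, which has a pole at the core level, and this is a contradiction. The argument covers ultrasoft and PAW schemes with a positive overlap operator. It shows that some mismatch is unavoidable, but not that $\eta\Delta$ is the smallest possible.

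The scope of these results has three limits. First, they compare two operators at a given potential. A constant shift of the potential in a sphere only shifts the window of that sphere. A non--spherical remainder inside the spheres, added to both operators, moves each band by at most its largest magnitude, and we have no better estimate of its effect. Errors of self--consistency and of the frozen core are not covered. Second, we do not bound the plane wave cutoff, and large $N$ brings nearly dependent projectors \cite{Quinzi}. Third, the threshold $\kappa_0$ is conservative, being above 20 for arsenic with $a=2$ bohr. Projectors can be omitted in any lower channel in which a radial integration confirms the inequalities (\ref{phase}).

In conclusion, the separable spin--orbit pseudopotential can be freed of its $\alpha^2$ error while keeping a two--component plane wave basis. The resulting operator is exactly Hermitian, and a small matrix decides whether its ghosts can be removed. For potentials that are spherical inside the cores, its bands agree with those of the Dirac equation in any crystal to within the bound (\ref{main}).

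\end{document}
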